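\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\eps{\varepsilon}
\def\wh{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\title{Consistency and the exact threshold of Velicer's minimum average
partial rule in high dimensional factor models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum average partial (MAP) rule of Velicer (1976) chooses the number of
factors by removing principal components from the sample correlation matrix
until the average squared partial correlation is smallest. It has no tuning
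parameter and has long been recommended on the basis of simulations, but to our
knowledge no theorem says what it estimates. We answer this question for
Gaussian factor models in which $p/n\to\gamma$. When the uniquenesses are
asymptotically equal and $\gamma\neq1$, the rule retains exactly the factors
whose strength exceeds $\max(1,\gamma)$, even if all possible numbers of
components are searched. For weak factors and $p<n$, this means population
correlation eigenvalues above two, whatever the ratio $p/n$. When the
uniquenesses are unequal and have a regular limiting distribution, the rule is
consistent for factors whose strengths diverge at any rate, provided that the
search is confined to a small fixed fraction of the components. Unequal
uniquenesses in fact increase its margin against overextraction.
\end{abstract}

\section{Introduction}

\subsection{Background}

Suppose that we observe $n+1$ independent $N_p(\mu,\Sigma)$ vectors, where
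\begin{equation}\label{model}
\Sigma=\Lambda\Lambda^T+\Psi .
\end{equation}
The $p\times r$ loading matrix $\Lambda$ has unknown rank $r$, and
$\Psi=\diag(\psi_1,\ldots,\psi_p)$ contains the uniquenesses. Let
$R=\sum_l\lambda_lv_lv_l^T$, with $\lambda_1\ge\lambda_2\ge\cdots$, be the
spectral decomposition of the sample correlation matrix. After the first $k$
principal components have been partialled out, the variables have covariance
matrix $C_k=\sum_{l>k}\lambda_lv_lv_l^T$. Put
\begin{equation}\label{crit}
f_k=F(C_k),\qquad F(M)=\sum_{i,j=1}^p\frac{M_{ij}^2}{M_{ii}M_{jj}},
\end{equation}
with $F(M)=\infty$ if a diagonal entry of $M$ vanishes. The average squared
partial correlation equals $(f_k-p)/\{p(p-1)\}$. \citet{V76} proposed to retain
\begin{equation}\label{khat}
\wh k=\mathop{\rm arg\,min}_{0\le k\le K}f_k
\end{equation}
components. The original proposal searches all $k$, which corresponds to
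$K=(p\wedge n)-1$. In practice a smaller $K$ is often used.

This minimum average partial (MAP) rule is one of the standard methods of
exploratory factor analysis. Together with the parallel analysis of
\citet{H65}, it did best in the comparison of \citet{ZV86}, and the programs of
\citet{O00} made it routine. Simulations show that it seldom retains too many
components, and that it retains too few when the loadings are small
\citep{ZV86,GAP11}. We know of no consistency theorem for it, and of no formula
for the signal that it requires.

\subsection{Recent developments}

Other rules are now well understood when $p/n\to\gamma$. An isolated population
eigenvalue $1+\theta$ produces a sample eigenvalue outside the noise spectrum
if and only if $\theta>\sqrt\gamma$ \citep{BBP05,BS06}. \citet{D20} proved that
parallel analysis selects the factors that stand out from the noise.
\citet{FGZ22} gave a corrected form of the eigenvalue-greater-than-one rule for
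correlation matrices. \citet{BCF18} found the gap condition under which AIC is
consistent, which is the closest in form to Theorem \ref{thm:equal} below.
Criteria for strong factors were analyzed by \citet{BN02}, \citet{On10} and
\citet{AH13}.

All these rules are decided by eigenvalues, and MAP is not. The denominators in
(\ref{crit}) depend on the eigenvectors, and both numerators and denominators
tend to shrink as $k$ grows. Moreover, once the large factors are removed,
$f_k$ has order $p$ while its increments have order one. The limiting spectral
distribution therefore does not locate the minimizer.

\subsection{Contributions}

We determine the limit of $\wh k$ in two settings.

The first has asymptotically equal uniquenesses and factors of arbitrary
strengths. We show that, on the scale of the noise, MAP compares each sample
eigenvalue with $2(1+\gamma)$. The noise spectrum ends at $(1+\sqrt\gamma)^2$,
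and
\begin{equation}\label{margin}
2(1+\gamma)-(1+\sqrt\gamma)^2=(1-\sqrt\gamma)^2 .
\end{equation}
This is why MAP does not overextract. In population terms, a factor is retained
if its strength exceeds $1\vee\gamma$ and is lost if its strength is smaller
(Theorem \ref{thm:equal}). Factors with strength between $\sqrt\gamma$ and
$1\vee\gamma$ are visible in the spectrum but are missed, which explains the
underextraction seen in simulations.

The second setting has unequal uniquenesses. The noise eigenvalues can then be
arbitrarily large relative to the average uniqueness. We prove that MAP remains
consistent for factors of diverging strength (Theorem \ref{thm:unequal}), by
computing the cost of removing a leading noise component.

Section \ref{sec:prop} gives deterministic inequalities for the criterion.
Sections \ref{sec:equal} and \ref{sec:unequal} contain the two main theorems,
and Section \ref{sec:unequal} ends with the cases that they leave open. The
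proofs are in the appendices.

\subsection{Notation}

We write $|x|$ for the Euclidean norm of a vector, $\|M\|$ for the operator
norm of a matrix, $d_1(M)\ge d_2(M)\ge\cdots$ for its singular values and
$\preceq$ for the Loewner order. The coordinate vectors are $e_1,\ldots,e_p$.
For a matrix, $o_P(1)$ refers to the operator norm.

Since $R$ does not depend on the units of measurement, we take $\Sigma_{ii}=1$.
We write $\Lambda\Lambda^T=\sum_{j\le r}\ell_j\xi_j\xi_j^T$, with orthonormal
$\xi_j$ and $\ell_1\ge\cdots\ge\ell_r>0$. Note that
$\|\xi_j\|_\infty^2\le1/\ell_j$. Throughout, $r\ge0$ is fixed, $\min_i\psi_i$
is bounded below by a constant $\psi_0>0$, and
$p/n\to\gamma\in(0,\infty)$. We set $a=(1-\sqrt\gamma)^2$ and
$b=(1+\sqrt\gamma)^2$. The Marchenko--Pastur law $\nu$ satisfies
\[
y\,\nu(dy)=\varsigma(y)\,dy,\qquad
\varsigma(y)=\frac{\sqrt{(b-y)(y-a)}}{2\pi\gamma}\,1\{a\le y\le b\}.
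\]
Its first two moments are $1$ and $1+\gamma$.

\section{Properties of the criterion}\label{sec:prop}

The function $F$ is unchanged when $M$ is multiplied on both sides by the same
positive diagonal matrix. To compare two values of $k$, we may therefore scale
one of the two matrices to be a correlation matrix $S$. The first result
describes the removal of components that are spread over many variables. Its
error term is proportional to the number of components removed and does not
grow with $p$.

\begin{prop}\label{prop:step}
Let $S$ be a correlation matrix with $\|S\|\le L$ and
$\max_i|(S^2)_{ii}-m|\le\eta$. Let $W=\sum_{l=1}^kw_lw_l^T\preceq S$ and
$\max_iW_{ii}\le\delta\le1/2$. Define
\[
g(w)=|w|^4-2\,w^TSw+2m|w|^2 .
\]
Then
\begin{equation}\label{step}
F(S-W)-F(S)\ \ge\ \sum_{l=1}^kg(w_l)-kL\,(2\eta+16L\sqrt\delta).
\end{equation}
If $k=1$, then also
$F(S-W)-F(S)\le g(w_1)+L(2\eta+16L\sqrt\delta)$.
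\end{prop}

The first two terms of $g$ are the change in the numerators of (\ref{crit}),
and the third comes from the denominators. If $w=\sqrt\lambda\,v$ for an
eigenpair $(\lambda,v)$ of $S$, then $g(w)=\lambda(2m-\lambda)$. Such a
component is worth removing when $\lambda>2m$. The quantity $m$ is supplied by
the data, and we shall see that it tends to $1+\gamma$.

A large component is not covered by this expansion. The next result shows that
leaving one in place is always costly.

\begin{prop}\label{prop:large}
Let $S$ be a correlation matrix with $\|S\|\le L$. Let $W\succeq0$ have rank at
most $r$, where $r\ge1$, and $\max_iW_{ii}\le D$. Then
\[
F(S+W)-F(S)\ \ge\ \tr W\left\{\frac{\tr W}{r(1+D)^2}-2L\right\}.
\]
\end{prop}

It follows that all factors of diverging strength are removed. We can also
describe what remains after their removal.

\begin{prop}\label{prop:reduce}
Suppose that $\ell_j\to\infty$ for $j\le q$ and that $\ell_j$ is bounded for
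$j>q$. Put
\[
Q=I-\sum_{j\le q}\xi_j\xi_j^T,\qquad
\Gamma=\Psi+\sum_{j>q}\ell_j\xi_j\xi_j^T .
\]
Then $C_q=B^TB$ for an $(n-q)\times p$ matrix $B$ that satisfies
\begin{equation}\label{reduce}
B=Z\Gamma^{1/2}Q+o_P(1),
\end{equation}
where $Z$ has independent $N(0,1/(n-q))$ entries. Moreover,
$\PP\{f_k>f_q\text{ for all }k<q\}\to1$.
\end{prop}

\section{Consistency under equal uniquenesses}\label{sec:equal}

\subsection{The null case $\Lambda=0$}

In the absence of factors, (\ref{margin}) and Proposition \ref{prop:step}
indicate that $f_k$ increases for small $k$ when $\gamma\ne1$. One must also
exclude a lower minimum at some $k$ of order $p$. We show in Appendix
\ref{app:A} that if $k$ is the number of eigenvalues above $x\in(a,b]$, then
$f_k/p$ tends to
\begin{equation}\label{fbar}
\bar f(x)=\frac{\int_a^xy\,\varsigma(y)\,dy}
{\big(\int_a^x\varsigma(y)\,dy\big)^2}.
\end{equation}
This ratio has no interior minimum.

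\begin{prop}\label{prop:mono}
For every $\gamma>0$, the function $\bar f$ is strictly decreasing on $(a,b]$,
and $\bar f(b)=1+\gamma$.
\end{prop}

\subsection{The general case}

We assume that, for some constant $\psi\in(0,1]$ and all $j\le r$,
\begin{equation}\label{equal}
\max_i|\psi_i-\psi|\to0,\qquad
\ell_j/\psi\to\theta_j\in(0,\infty],\qquad \|\xi_j\|_\infty\to0 .
\end{equation}
We call $\theta_j$ the strength of the $j$th factor. The last condition says
that no factor is carried by a few variables. It is automatic when
$\theta_j=\infty$.

\begin{thm}\label{thm:equal}
Assume (\ref{equal}), and suppose that no $\theta_j$ equals $1\vee\gamma$. Let
\[
s=\#\{j:\ \theta_j>1\vee\gamma\},
\]
and let $K$ be any sequence with $s\le K<p\wedge n$. If $\gamma\ne1$, then
\[
\PP\{\wh k=s\}\to1 .
\]
If $\gamma=1$, then $\PP\{\wh k\ge s\}\to1$ and $\wh k/p\to0$ in probability.
\end{thm}

Thus, for $\gamma\ne1$ and apart from the boundary value, MAP is consistent for
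$r$ if and only if $\theta_r>1\vee\gamma$. The threshold has a simple origin. A
factor with $\sqrt\gamma<\theta<\infty$ produces a sample eigenvalue near
$\psi\,x(\theta)$, where $x(\theta)=(1+\theta)(1+\gamma/\theta)$, and
\begin{equation}\label{factor}
x(\theta)-2(1+\gamma)=\frac{(\theta-1)(\theta-\gamma)}{\theta}.
\end{equation}

If all factors are weak, then $1-\psi_i=\sum_j\ell_j\xi_j(i)^2\to0$ uniformly
in $i$. The first condition in (\ref{equal}) then holds automatically, whatever
the variances of the variables on their original scales.

\begin{cor}\label{cor:weak}
Suppose that $\ell_j\to\theta_j\in(0,\infty)\setminus\{1\vee\gamma\}$ and
$\|\xi_j\|_\infty\to0$ for all $j$, that $\gamma\ne1$, and that
$r\le K<p\wedge n$. With probability tending to one, $\wh k$ is the number of
eigenvalues of the population correlation matrix that exceed
$1+(1\vee\gamma)$.
\end{cor}

For $p<n$, MAP therefore estimates the number of population eigenvalues above
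two. Lowering the ratio $p/n$ does not help it to find a weaker factor. For
example, when $n=10p$, a population eigenvalue separates from the noise as soon
as it exceeds $1.32$, but MAP discards it unless it exceeds $2$. The required
strength is larger than $\sqrt\gamma$ by the factor
$\max(\gamma,1/\gamma)^{1/2}$.

\section{Extension to unequal uniquenesses}\label{sec:unequal}

Strong factors usually explain different shares of different variables, so that
the $\psi_i$ are unequal. We assume that there is a probability measure $H$,
with compact support in $(0,1]$, such that
\begin{equation}\label{H}
\frac1p\sum_i\delta_{\psi_i}\Rightarrow H,\qquad
\max_i{\rm dist}(\psi_i,\supp H)\to0,\qquad
\gamma\int\frac{u^2}{(\psi_+-u)^2}\,H(du)>1 .
\end{equation}
Here $\psi_+=\max\supp H$, and the integral may be infinite. The last condition
is the usual regularity condition at the upper edge of the spectrum
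\citep{EK07}. It holds for every $\gamma$ if $H$ has an atom at $\psi_+$, or a
density that is bounded away from zero just below $\psi_+$.

Write $\langle\phi\rangle=\gamma\int\phi\,dH$. By (\ref{H}), there is a unique
$t\in(0,1/\psi_+)$ such that the function $h(u)=ut/(1-ut)$ satisfies
$\langle h^2\rangle=1$. Define
\begin{equation}\label{kappa}
\lambda_+=\frac1t+\big\langle u\{1+h(u)\}\big\rangle,\qquad
\beta=\langle h\rangle,\qquad
\kappa=(1-\gamma)^2+2(\gamma-\beta^2).
\end{equation}
The Cauchy--Schwarz inequality gives $\beta^2\le\gamma$, with equality only if
$H$ is a point mass. Hence $\kappa>0$ unless $\gamma=1$ and $H$ is a point
mass.

\begin{thm}\label{thm:unequal}
Assume (\ref{H}), and let $\ell_j\to\infty$ for all $j\le r$. Suppose that
$\gamma\ne1$ or that $H$ is not a point mass. There is an $\eps_0>0$ such that,
for any sequence $K$ with $r\le K\le\eps_0p$,
\[
\PP\{\wh k=r\}\to1 .
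\]
More precisely, with probability tending to one, $f_k>f_r$ for all $k<r$, and
$f_k-f_r\ge\kappa(k-r)/2$ for all $r<k\le\eps_0p$.
\end{thm}

The strengths $\ell_j$ may diverge at different and arbitrarily slow rates, and
there is no bound on the spread of $H$. The constant $\kappa$ is smallest when
the uniquenesses are equal.

The difficulty is that the components of $C_r$ are no longer close to
eigenvectors of its normalized version. We need to know how a leading
eigenvector of the weighted matrix $Z\Psi Z^T$ is seen by the unweighted matrix
$ZZ^T$. The next result gives this information for every vector that is nearly
leading. It is therefore unaffected by the error in (\ref{reduce}), although
that error may exceed the spacing of the eigenvalues.

\begin{prop}\label{prop:edge}
Assume (\ref{H}). Let $Z$ be as in Proposition \ref{prop:reduce}, and put
$G=ZZ^T$ and $G_\Psi=Z\Psi Z^T$. Let $\mathcal E$ consist of $e_1,\ldots,e_p$
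and a fixed number of deterministic unit vectors whose maximum norms tend to
zero. There is a constant $c=c(\gamma,H)$ such that, for each $\eps\in(0,1)$,
the following holds with probability tending to one. Every unit vector $y$ with
$y^TG_\Psi y\ge\lambda_+-\eps$ satisfies
\begin{align}
(y^TGy)^2-2|Gy|^2+2(1+\gamma)\,y^TGy&\ \ge\ \kappa-c\sqrt\eps,\label{edge1}\\
\max_{e\in\mathcal E}|e^TZ^Ty|&\ \le\ c\sqrt\eps.\label{edge2}
\end{align}
\end{prop}

The proof completes a square in a Fock space model of the pair $(G,G_\Psi)$.
This way of bounding free operators goes back to \citet{L99}. Here we use the
remainder in that bound to identify the nearly leading vectors.

\medskip
{\sc Remark.} Three cases are not covered. For equal uniquenesses and
$\gamma=1$, the margin (\ref{margin}) vanishes, and we prove only the weaker
statement in Theorem \ref{thm:equal}. For unequal uniquenesses, we do not treat
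$K>\eps_0p$ or factors of bounded strength. Finally, we use normality
throughout.

\appendix

\section{Proofs of Sections 2 and 3}\label{app:A}

We use the standard facts that $\|Z\|=O_P(1)$ and that the spectral
distribution of $Z^TZ$ converges to $\nu$.

\subsection{Proof of Proposition \ref{prop:step}}

Let $N=S-W$, $\delta_i=W_{ii}$ and $\rho_i=(N^2)_{ii}$. For
$x,y\in[0,\delta]$,
\[
\frac1{(1-x)(1-y)}-(1+x+y)=\frac{(x+y)^2-xy(1+x+y)}{(1-x)(1-y)}
\ \in\ [0,\,8\delta(x+y)] .
\]
Take $x=\delta_i$ and $y=\delta_j$, multiply by $N_{ij}^2$ and sum. Since
$0\preceq N\preceq S$, we have $\rho_i\le\|N\|N_{ii}\le L$. Therefore
\[
0\ \le\ F(N)-\tr N^2-2\sum_i\delta_i\rho_i\ \le\ 16L\delta\tr W .
\]
Next, $|Se_i|$ and $|Ne_i|$ are at most $\sqrt L$, and
$|We_i|\le\sqrt{L\delta}$. Hence $|\rho_i-(S^2)_{ii}|\le2L\sqrt\delta$, and
$|\rho_i-m|\le\eta+2L\sqrt\delta$. As $\tr N^2=F(S)-2\tr SW+\tr W^2$ and
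$4\sqrt\delta+16\delta\le16\sqrt\delta$, we obtain
\[
\big|F(N)-F(S)-\{\tr W^2-2\tr SW+2m\tr W\}\big|
\le(2\eta+16L\sqrt\delta)\tr W .
\]
Finally, $\tr W\le kL$ and $\tr W^2\ge\sum_l|w_l|^4$, with equality in the
latter when $k=1$.\qed

\subsection{Proof of Proposition \ref{prop:large}}

Let $A=\diag(\alpha_i)$, with $\alpha_i=1/(1+W_{ii})$. Then
\[
F(S+W)=\sum_{i,j}\alpha_i\alpha_jS_{ij}^2+2\tr(ASAW)
+\sum_{i,j}\alpha_i\alpha_jW_{ij}^2 .
\]
Since $\alpha_i\alpha_j\ge1-W_{ii}-W_{jj}$ and $(S^2)_{ii}\le L$, the first
term is at least $F(S)-2L\tr W$. The second is nonnegative. The third is at
least $(1+D)^{-2}\tr W^2$, and $\tr W^2\ge(\tr W)^2/r$.\qed

\subsection{Proof of Proposition \ref{prop:reduce}}

After centering and an orthogonal transformation of the observations,
$R=Y^TY$ with
\[
Y=n^{-1/2}XD^{-1/2},\qquad X=\Phi\Lambda_1^T+Z_0\Gamma^{1/2},\qquad
D=\diag(X^TX/n).
\]
Here $\Lambda_1$ has columns $\sqrt{\ell_j}\,\xi_j$ for $j\le q$, and the
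$n\times q$ matrix $\Phi$ and the $n\times p$ matrix $Z_0$ have independent
standard normal entries. A chi-square tail bound and a union bound give
$D=I+o_P(1)$. This proves the result for $q=0$, so let $q\ge1$.

Write $Y=A+E$, with $A=n^{-1/2}\Phi\Lambda_1^TD^{-1/2}$. Then $\|E\|=O_P(1)$,
while $\sigma=d_q(A)\to\infty$ in probability. By Weyl's inequality,
$\lambda_q\to\infty$ in probability and $d_{q+1}(Y)\le\|E\|$.

Let $\wh P$ and $\wh Q$ project onto the orthogonal complements of the first
$q$ left and right singular vectors of $Y$. Let $P_A$ and $Q_A$ project onto
the orthogonal complements of the column and row spaces of $A$. The matrix
\[
Y_q=\wh PY=Y\wh Q=\wh PY\wh Q
\]
satisfies $Y_q^TY_q=C_q$ and $\|Y_q\|\le\|E\|$. Hence $\|\wh PA\|$ and
$\|A\wh Q\|$ are at most $2\|E\|$. Let $A^+$ be the Moore--Penrose inverse of
$A$. Because $\wh P$ and $P_A$ have the same rank,
\[
\|\wh P-P_A\|=\|\wh PAA^+\|\le2\|E\|/\sigma,
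\]
and the same bound holds for $\|\wh Q-Q_A\|$. Also
$\|\wh PA\wh Q\|=\|\wh PAA^+A\wh Q\|\le4\|E\|^2/\sigma$. Thus
$Y_q=P_AEQ_A+o_P(1)$. Since $D=I+o_P(1)$, we have $Q_A=Q+o_P(1)$, and so
\[
Y_q=n^{-1/2}P_AZ_0\Gamma^{1/2}Q+o_P(1).
\]
The projection $P_A$ depends only on $\Phi$. Write $P_A=OO^T$, where $O$ is a
function of $\Phi$ with $n-q$ orthonormal columns, and put
$Z=(n-q)^{-1/2}O^TZ_0$. We have $O^T\wh PO=I+o_P(1)$. Where this matrix is
invertible, $\wh PO(O^T\wh PO)^{-1}O^T\wh P=\wh P$. Therefore
$B=(O^T\wh PO)^{-1/2}O^TY_q$ satisfies $B^TB=C_q$ and (\ref{reduce}).

For the last claim, (\ref{reduce}) and a chi-square bound give
\begin{equation}\label{diag}
\max_i|(C_q)_{ii}-(Q\Gamma Q)_{ii}|=o_P(1).
\end{equation}
Since $(Q\Gamma Q)_{ii}\ge\psi_0Q_{ii}$ and
$Q_{ii}\ge1-\sum_{j\le q}1/\ell_j$, the entries of $\Delta^2=\diag(C_q)$ lie in
$[\psi_0/2,1]$ with probability tending to one. For $k<q$, apply Proposition
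\ref{prop:large} to
\[
S=\Delta^{-1}C_q\Delta^{-1},\qquad W=\Delta^{-1}(C_k-C_q)\Delta^{-1}.
\]
Here $\|S\|=O_P(1)$, $W_{ii}\le2/\psi_0$ and $\tr W\ge\lambda_q\to\infty$.
Hence $f_k-f_q\to\infty$ in probability.\qed

\subsection{Proof of Proposition \ref{prop:mono}}

Let $M_1(x)=\int_a^x\varsigma$ and $M_2(x)=\int_a^xy\varsigma(y)\,dy$. Then
$\bar f'=\varsigma\,(xM_1-2M_2)/M_1^3$. Fix $x\in(a,b)$. The density
$\varsigma$ is symmetric and strictly unimodal about $(a+b)/2>(a+x)/2$.
Therefore $\varsigma(y)>\varsigma(a+x-y)$ for $(a+x)/2<y\le x$. It follows that
$M_2/M_1>(a+x)/2\ge x/2$, so that $\bar f'(x)<0$. Finally, $M_1(b)=1$ and
$M_2(b)=1+\gamma$.\qed

\subsection{Proof of Theorem \ref{thm:equal}}

We need one standard consequence of orthogonal invariance.

\begin{lemma}\label{lem:iso}
Fix an integer $j\ge0$. Uniformly over any deterministic family of $O(p)$ pairs
$(x,y)$ of vectors of bounded norm,
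\[
x^T(Z^TZ)^jy=x^Ty\int u^j\,\nu(du)+o_P(1).
\]
\end{lemma}

\begin{proof}
By polarization it suffices to take $x=y$ of unit norm. Given the diagonal
matrix $L_0$ of eigenvalues of $Z^TZ$, the left side has the law of
$\omega^TL_0^j\omega$, with $\omega$ uniform on the unit sphere. This function
of $\omega$ has mean $p^{-1}\tr L_0^j$ and Lipschitz constant at most
$2\|L_0\|^j$. L\'evy's inequality and a union bound finish the proof.
\end{proof}

\emph{Step 1: the spectrum and the rows.} Let $q$ be the number of infinite
$\theta_j$, so that $q\le s$. Put $C=C_q/\psi$ and
$\tilde\lambda_l=\lambda_l/\psi$. By (\ref{equal}) and (\ref{reduce}),
\[
C=TZ^TZT+o_P(1),\qquad T=I+\sum_{j\le r}c_j\xi_j\xi_j^T,
\]
where $c_j=-1$ for $j\le q$ and $c_j=\sqrt{1+\theta_j}-1$ for $j>q$. On the
range of $T$, the matrix $TZ^TZT$ is a sample covariance matrix with population
eigenvalues $1+\theta_j$, for $j>q$, and $1$. By \citet{BS06}, for each fixed
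$l>q$,
\begin{equation}\label{spikes}
\tilde\lambda_l\to x_l=
\begin{cases}
x(\theta_l),& l\le r\text{ and }\theta_l>\sqrt\gamma,\\
b,&\text{otherwise}.
\end{cases}
\end{equation}
By (\ref{factor}), $x_l>2(1+\gamma)$ for $q<l\le s$. If $\gamma\ne1$, then
(\ref{margin}) and (\ref{factor}) give $x_{s+1}<2(1+\gamma)$.

Let $\nu_i=\sum_{l>q}v_l(i)^2\delta_{\tilde\lambda_l}
+\sum_{l\le q}v_l(i)^2\delta_0$ be the spectral measure of $C$ at $e_i$. Expand
$e_i^T(TZ^TZT)^je_i$ using the formula for $T$. One term is
$e_i^T(Z^TZ)^je_i$. Each of the others is a bounded multiple of some
$e_i^T(Z^TZ)^{j'}\xi_l$. By Lemma \ref{lem:iso} and $\|\xi_l\|_\infty\to0$,
these tend to zero uniformly in $i$. Consequently, for each $j$,
\begin{equation}\label{rows}
\max_i\Big|\int u^j\,d\nu_i-\int u^j\,d\nu\Big|\to0
\end{equation}
in probability.

It suffices to prove the theorem along a further subsequence of any given
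subsequence. We may therefore assume that (\ref{spikes}) and (\ref{rows}) hold
almost surely, and argue deterministically. The $\nu_i$ have uniformly bounded
supports. So (\ref{rows}) extends to bounded functions that are continuous
$\nu$-almost everywhere, and the spectral distribution of $C$ tends to $\nu$.

Fix $\eps\in(0,b/2)$, and put $\tau=\nu((b-\eps,b])/2>0$. For large $p$ we have
$\tilde\lambda_k\ge b-\eps$ whenever $q<k\le\tau p$. For such $k$,
\begin{equation}\label{deloc}
\max_i\frac{(C_q-C_k)_{ii}}\psi\le\max_i\int_{[b-\eps,\infty)}u\,d\nu_i
\le\int_{b-\eps}^b\varsigma+o(1).
\end{equation}
For fixed $k$ the left side tends to zero, since $\eps$ is arbitrary.

Now fix $k\ge q$, and put $\Delta^2=\diag(C_k)$ and
$S_k=\Delta^{-1}C_k\Delta^{-1}$. By (\ref{rows}) and (\ref{deloc}),
\[
\|\Delta^2-\psi I\|\to0,\qquad \|S_k-C_k/\psi\|\to0,\qquad
\max_i|(S_k^2)_{ii}-(1+\gamma)|\to0 .
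\]
In particular, $f_k/p\to1+\gamma$. For $l>k$, let
$w_l=\sqrt{\lambda_l}\,\Delta^{-1}v_l$. With $S=S_k$ and $m=1+\gamma$ in
Proposition \ref{prop:step}, we have, uniformly in $l$,
\begin{equation}\label{gl}
g(w_l)=\tilde\lambda_l\{2(1+\gamma)-\tilde\lambda_l\}+o(1).
\end{equation}

\emph{Step 2: $k<s$.} For $q\le k<s$, the upper bound in Proposition
\ref{prop:step} and (\ref{gl}) give
\[
\limsup\,(f_{k+1}-f_k)\le x_{k+1}\{2(1+\gamma)-x_{k+1}\}<0 .
\]
Together with Proposition \ref{prop:reduce}, this shows that $f_k>f_s$ for all
$k<s$, with probability tending to one.

\emph{Step 3: $s<k\le\tau p$.} Here we assume $\gamma\ne1$. For
$s<l\le\tau p$, we have $b/2\le\tilde\lambda_l\le x_{s+1}+o(1)$. By (\ref{gl})
for $S=S_s$,
\[
g(w_l)\ge c_*+o(1),\qquad c_*=\tfrac b2\{2(1+\gamma)-x_{s+1}\}>0 .
\]
Apply (\ref{step}) with $W=\sum_{s<l\le k}w_lw_l^T$. We may take $L$ to be a
constant, $\eta=o(1)$ and, by (\ref{deloc}),
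$\delta=\int_{b-\eps}^b\varsigma+o(1)$. Choose $\eps$ so small that
$\delta\le1/2$ and $16L^2\sqrt\delta\le c_*/4$ for large $p$. Then
$f_k-f_s\ge c_*(k-s)/2$ for all these $k$ simultaneously.

\emph{Step 4: $k>\tau p$.} This step holds for every $\gamma$ and every
$\tau>0$. A correlation matrix of rank $j$ has squared Frobenius norm at least
$p^2/j$. Hence, if $(p\wedge n)-k\le p/(2+\gamma)$, then
$f_k\ge(2+\gamma)p>f_s$ for large $p$.

Suppose that $f_k\le f_s$ along a sequence of the remaining values of $k$.
Passing to a subsequence, we may assume that $k/p$ has a limit. It lies
strictly between $0$ and $1\wedge\gamma^{-1}=\nu([a,b]\setminus\{0\})$.
Therefore $\tilde\lambda_k\to x$ for some $x\in(a,b)$. By (\ref{rows}),
\[
\max_i\Big|\frac{(C_k)_{ii}}\psi-\int_a^x\varsigma\Big|\to0,\qquad
\frac{\tr C_k^2}{p\psi^2}\to\int_a^xy\varsigma(y)\,dy .
\]
Thus $f_k/p\to\bar f(x)$, which exceeds $1+\gamma=\lim f_s/p$ by Proposition
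\ref{prop:mono}. This is a contradiction.

Steps 2--4 prove the theorem for $\gamma\ne1$. Steps 2 and 4 prove it for
$\gamma=1$. Corollary \ref{cor:weak} is the case $\psi=1$.\qed

\section{Proofs of Section 4}\label{app:B}

We use three published results.

\begin{enumerate}
\item[(a)] The spectral distribution of $G_\Psi$ converges, and $\lambda_+$ is
the right end of the support of the limit \citep{SC95,EK07}.

\item[(b)] The normalized traces of polynomials in $(G,G_\Psi)$ converge to the
moments of a compound free Poisson pair. A joint free cumulant of this pair
with $j$ arguments of the second type equals $\langle u^j\rangle$. On the full
Fock space over $L^2(\gamma H)$, let $T_\phi$ be the sum of the creation,
annihilation and gauge operators of $\phi$ and the scalar
$\langle\phi\rangle$. Then $(T_1,T_u)$ has these moments in the vacuum state
\citep[Lectures 12, 13 and 22]{NS06}.

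\item[(c)] Consider a GOE matrix and deterministic symmetric matrices for which
the normalized trace and the norm of every polynomial converge to those of a
limit family with a faithful trace. Then the spectrum of any self-adjoint
polynomial in all these matrices eventually lies in any given neighborhood of
the spectrum of its free limit. This is the strong asymptotic freeness theorem
of \citet{FSW21}, the real version of results of \citet{HT05} and \citet{M12}.
\end{enumerate}

Up to a scalar, $Z$ is an off-diagonal block of a GOE matrix. By (\ref{H}), the
matrices $\diag(I,0)$ and $\diag(0,\Psi)$ satisfy the hypothesis of (c). For a
faithful trace, the spectrum of a self-adjoint element is the support of its
distribution. Hence (b) and (c) show that, for every self-adjoint polynomial
$\mathcal P$,
\begin{equation}\label{transfer}
\mathcal P(T_1,T_u)\succeq0\quad\Longrightarrow\quad
\mathcal P(G,G_\Psi)\succeq-o_P(1)\,I .
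\end{equation}

\subsection{Proof of Proposition \ref{prop:edge}}

\emph{Step 1: completing the square.} Let $\mathcal H=L^2(\gamma H)$. The Fock
space satisfies $\mathcal K=\RR\Omega\oplus(\mathcal H\otimes\mathcal K)$, where
$\Omega$ is the vacuum. Write $(\cdot,\cdot)$ for the inner products. Let
$A:\mathcal K\to\mathcal H\otimes\mathcal K$ be the projection onto the second
summand, and let $J\chi=1\otimes\chi$. Then
\[
T_\phi=(A+J)^*(\phi\otimes I)(A+J),
\]
where $\phi$ acts on $\mathcal H$ by multiplication.

For a unit vector $\chi\in\mathcal K$, put $\zeta=A\chi-h\otimes\chi$. We have
$|A\chi|^2=1-(\Omega,\chi)^2$ and $(1/t-u)h(u)=u$. Therefore
\begin{align*}
(\chi,T_u\chi)&=(A\chi,uA\chi)+2(A\chi,u\otimes\chi)+\langle u\rangle,\\
(\zeta,(1/t-u)\zeta)&=\frac{1-(\Omega,\chi)^2}t-(A\chi,uA\chi)
-2(A\chi,u\otimes\chi)+\langle uh\rangle .
\end{align*}
Adding these two identities gives
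\begin{equation}\label{sos}
\omega:=\lambda_+-(\chi,T_u\chi)
=\frac{(\Omega,\chi)^2}t+(\zeta,(1/t-u)\zeta).
\end{equation}
In particular, $0\le\omega\le\lambda_+$ and $|\zeta|^2\le\omega/(1/t-\psi_+)$.
By (\ref{transfer}), $\|G_\Psi\|\le\lambda_++o_P(1)$.

\emph{Step 2: proof of (\ref{edge1}).} In this step the implied constants
depend only on $\gamma$ and $H$. Put
\[
m_1=\langle(1+h)^2\rangle=(\gamma+\beta)+(1+\beta).
\]
Since $(A+J)\chi=(1+h)\otimes\chi+\zeta$, we have
\[
(\chi,T_1\chi)=m_1+O(\sqrt\omega),\qquad
T_1\chi=A^*\{(1+h)\otimes\chi\}+(\gamma+\beta)\chi+O(\sqrt\omega).
\]
The first vector on the right has squared norm $m_1$. Its inner product with
$\chi$ is
\[
\big((1+h)\otimes\chi,\ h\otimes\chi+\zeta\big)=1+\beta+O(\sqrt\omega).
\]
Hence
\[
|T_1\chi|^2=m_1+2(\gamma+\beta)(1+\beta)+(\gamma+\beta)^2+O(\sqrt\omega)
=m_1^2+\gamma-\beta^2+O(\sqrt\omega).
\]
Define $\pi(x)=-2x^2+2(m_1+1+\gamma)x-m_1^2$. Using
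$m_1\{2(1+\gamma)-m_1\}=(1+\gamma)^2-4\beta^2$, we obtain
\[
(\chi,\pi(T_1)\chi)=(1+\gamma)^2-4\beta^2-2(\gamma-\beta^2)+O(\sqrt\omega)
\ \ge\ \kappa-c_0\sqrt\omega
\]
for a constant $c_0$. As $\sqrt\omega\le(\sqrt\eps+\omega/\sqrt\eps)/2$, this
gives the operator inequality
\[
\pi(T_1)+\frac{c_0}{2\sqrt\eps}(\lambda_+-T_u)
\ \succeq\ \kappa-\frac{c_0\sqrt\eps}2 .
\]
By (\ref{transfer}), with probability tending to one, every unit vector $y$
with $y^TG_\Psi y\ge\lambda_+-\eps$ satisfies
$y^T\pi(G)y\ge\kappa-(c_0+1)\sqrt\eps$. The left side of (\ref{edge1}) equals
$y^T\pi(G)y+(y^TGy-m_1)^2$, which proves (\ref{edge1}).

\emph{Step 3: proof of (\ref{edge2}).} Put $z=\lambda_++\eps$. We work on the
event $\|G_\Psi\|\le\lambda_++\eps/2$, and set $M=Z^T(z-G_\Psi)^{-1}Z$.

Let $\chi=(z-T_u)^{-1}\Omega$. By (\ref{sos}) and homogeneity,
$(\Omega,\chi)=(\chi,(z-T_u)\chi)\ge(\Omega,\chi)^2/t$. Thus
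$(\Omega,\chi)\le t$, and (b) yields
\[
(n-q)^{-1}\tr(z-G_\Psi)^{-1}\le t+o_P(1).
\]
Let $z_i$ be the $i$th column of $Z$. The matrix
$G^{(i)}=G_\Psi-\psi_iz_iz_i^T\preceq G_\Psi$ is independent of $z_i$. Put
$\rho_i=z_i^T(z-G^{(i)})^{-1}z_i$. Apply the tail bound for Gaussian quadratic
forms, conditionally on $G^{(i)}$ and on the event
$\|G^{(i)}\|\le\lambda_++\eps/2$. A union bound gives
$\max_i\rho_i\le t+o_P(1)$. By the Sherman--Morrison formula,
\[
\max_iM_{ii}=\max_i\frac{\rho_i}{1-\psi_i\rho_i}\le c_1+o_P(1),\qquad
c_1=\frac t{1-\psi_+t}.
\]

Now let $e$ be a deterministic unit vector with $\|e\|_\infty\to0$. Multiply
the columns of $Z$ by independent random signs. This changes neither the law of
$Z$ nor the matrix $G_\Psi$. With respect to the signs, $e^TMe$ has mean
$\sum_ie(i)^2M_{ii}$ and variance
\[
2\sum_{i\ne j}e(i)^2e(j)^2M_{ij}^2\le2\|e\|_\infty^2\|M\|^2=o_P(1).
\]
Hence $\max_{e\in\mathcal E}e^TMe\le c_1+o_P(1)$. For $y$ as in the
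proposition, the Cauchy--Schwarz inequality gives
\[
(e^TZ^Ty)^2\le e^TMe\cdot y^T(z-G_\Psi)y\le2\eps\{c_1+o_P(1)\}.
\]
This proves (\ref{edge2}).\qed

\subsection{Proof of Theorem \ref{thm:unequal}}

Proposition \ref{prop:reduce}, with $q=r$ and $\Gamma=\Psi$, handles $k<r$. It
also gives $C_r=B^TB$ with $B=Z\Psi^{1/2}Q+o_P(1)$. Put $\Delta^2=\diag(C_r)$.
By (\ref{diag}), $\Delta^2=\Psi+o_P(1)$. Therefore
\[
V:=B\Delta^{-1}=Z(I-\Pi)+o_P(1),\qquad
\Pi=\sum_{j\le r}(\Psi^{1/2}\xi_j)(\Psi^{-1/2}\xi_j)^T .
\]
The vectors $\Psi^{\pm1/2}\xi_j$ have Euclidean norms bounded above and below,
and their maximum norms tend to zero. We include their normalized versions in
$\mathcal E$.

The matrix $S=V^TV$ is a correlation matrix with $F(S)=f_r$, and $\|S\|\le L$
for a constant $L$, with probability tending to one. We have
$\max_i|\Pi e_i|\to0$, and Lemma \ref{lem:iso} gives
$\max_i|\Pi^TZ^TZe_i|=o_P(1)$. Hence $Se_i=Z^TZe_i+o_P(1)$ uniformly in $i$. By
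Lemma \ref{lem:iso} again,
\begin{equation}\label{rows2}
\max_i|(S^2)_{ii}-(1+\gamma)|=o_P(1).
\end{equation}

Fix a small $\eps>0$. By (a), there is an $\eps_0>0$ such that, with
probability tending to one, $G_\Psi$ has at least
$K_0=\lfloor\eps_0p\rfloor$ eigenvalues above $\lambda_+-\eps/2$. Let
$y_1,y_2,\ldots$ be the left singular vectors of $B$, in decreasing order of
singular value, and let $U$ be the span of the first $K_0-r$ of them. Since
$I-Q$ has rank $r$, Weyl's inequality shows that every unit vector $y\in U$
satisfies
\[
|\Psi^{1/2}Z^Ty|\ \ge\ |B^Ty|-o_P(1)\ \ge\ d_{K_0-r}(B)-o_P(1)
\ \ge\ d_{K_0}(Z\Psi^{1/2})-o_P(1).
\]
Thus, with probability tending to one, $y^TG_\Psi y\ge\lambda_+-\eps$ for all
such $y$, and Proposition \ref{prop:edge} applies to them. The estimates below
hold with probability tending to one. They are uniform in $y$, and their
constants do not depend on $\eps$.

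By (\ref{edge2}), both $|\Pi Z^Ty|$ and $|\Pi^TZ^Ty|$ are $O(\sqrt\eps)$. For
$w=V^Ty$, it follows that
\[
w=Z^Ty+O(\sqrt\eps),\qquad Vw=Gy+O(\sqrt\eps).
\]
Since $w^TSw=|Vw|^2$, inequality (\ref{edge1}) gives, with $m=1+\gamma$,
\begin{equation}\label{gw}
g(w)\ge\kappa-O(\sqrt\eps).
\end{equation}

For $r<k\le K_0$, put $w_l=V^Ty_l$ and $W=\sum_{l\le k-r}w_lw_l^T$. Then
$S-W=\Delta^{-1}C_k\Delta^{-1}$, so that $F(S-W)=f_k$. By (\ref{edge2}) for the
coordinate vectors,
\begin{equation}\label{Wii}
W_{ii}\le\max_{y\in U,\,|y|=1}(e_i^TV^Ty)^2=O(\eps).
\end{equation}
Inserting (\ref{rows2}), (\ref{gw}) and (\ref{Wii}) into (\ref{step}) yields
\[
f_k-f_r\ \ge\ (k-r)\{\kappa-O(\sqrt\eps)\}
\qquad\text{for all }r<k\le K_0 .
\]
Since $\kappa>0$, the proof is completed by choosing $\eps$ so that the error
term is at most $\kappa/2$.\qed

\end{document}
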